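\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\w}{\mathbf w}
\newcommand{\MOn}{\overline M_{0,n}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divv}{div}

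\begin{document}

\title{Sharp toric bounds for nef cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gibney and Maclagan bound the nef cone of a projective variety $Y$ by
polyhedral cones attached to a toric embedding. Their upper bound needs the
fan to be supported on the tropical variety of $Y$. We remove this hypothesis,
enlarge the lower bound, and show that the resulting bounds are sharp. Every
$Y$, in any characteristic, has embeddings with boundary divisors of degree at
most $m$ whose bounds are within $O(1/m)$ of each other, and this rate is
optimal. We also determine when the bounds can be made exact. Under the
original hypothesis, convergence already fails for some smooth cubic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The nef cone of a projective variety $Y$ is defined by infinitely many
inequalities, and one would like to trap it between two cones that can be
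computed. Gibney and Maclagan \cite{GM} do this with an embedding
$i\colon Y\to X_\Delta$ into a toric variety with torus $T$. Their main
theorem gives polyhedral cones
\[
\cG(Y)\subseteq\cL(Y)\subseteq\Nef(Y)\subseteq\cF(Y)
\]
in $N^1(Y)_\RR$. For the last inclusion they assume that
$i^*\colon\Pic(X_\Delta)_\RR\to N^1(Y)_\RR$ is surjective and that
$|\Delta|=\trop(Y\cap T)$. The theorem does not say how close these cones can
be brought to $\Nef(Y)$.

In this paper we extend the bounds and prove that the extension is sharp. We
use tropical varieties to define two more polyhedral cones, for an arbitrary
fan $\Delta$. If $i^*$ is surjective they satisfy
\[
\cG(Y)\subseteq\cL(Y)\subseteq\cK(Y)\subseteq\Nef(Y)\subseteq\cT(Y),
\]
and $\cT(Y)=\cF(Y)$ when $|\Delta|=\trop(Y\cap T)$. These inclusions follow by
adapting the arguments of \cite{GM}. Our main result, Theorem~\ref{t:main}, is
that the chain closes up. Every projective variety, with arbitrary
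singularities and in any characteristic, has for each large $m$ an embedding
into a smooth toric variety such that $i^*$ is an isomorphism, the boundary
divisors have degree at most $m$ on $Y$, and \emph{the distance between
$\cG(Y)$ and $\cT(Y)$ is $O(1/m)$}. This rate is optimal in every dimension
$d\ge2$ and every characteristic.

We also decide when a single embedding gives the exact answer
(Theorem~\ref{t:exact}). The upper bound can be made exact if and only if the
closed cone of curves is spanned by finitely many curves. One can achieve
$\cK(Y)=\cT(Y)$ if and only if $\Nef(Y)$ is spanned by finitely many line
bundles that are $\mathbb Q$-effective on the normalization of every
subvariety. One can achieve $\cG(Y)=\cT(Y)$ if and only if it is spanned by
finitely many semiample line bundles. The last case includes Mori dream spaces
\cite{HK}, for which the exactness of the lower bound is
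\cite[Proposition 5.1]{GM}.

Both new cones are needed. For $\mathbb Q$-factorial $Y$ we show that the
intersection of all the upper bounds of \cite{GM} is dual to the cone spanned
by proper intersections of $d-1$ effective divisors (Theorem~\ref{t:limit}).
In every dimension $d\geq3$ this can be larger than $\Nef(Y)$. On a cubic
surface with an Eckardt point, each single cone $\cF(Y)$ contains the class of
a line. There is also a ruled surface on which $\cK(Y)$ can be made exact and
$\cL(Y)$ cannot.

Much of the later work on these bounds concerns the standard embedding of
$\MOn$. Work of Fedorchuk and Mellit \cite{FM} gives $\cL=\cF$ for $n\le8$.
Pixton's divisor \cite{Pix} shows that $\cL$ is not exact for $n=12$, and
Alexeev \cite{Ale} has shown that $\cF$ is not exact for large $n$. It is thus
natural to let the embedding vary, as Foster, Gross and Payne \cite{FGP} do to
recover the analytification of $Y$. Tropical positivity of nef divisors on
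toroidal modifications is studied by Botero and Burgos Gil \cite{BB} and by
Novelli and Urbinati \cite{NU}. Our estimates borrow from Diophantine
geometry. Lemmas~\ref{l:interp} and \ref{l:hilb} are versions of the
interpolation estimates of Chardin and Philippon \cite{CP}. Upper and lower
bounds for Hilbert functions are played against each other in a similar way in
\cite{AV}, and the pigeonhole argument in Proposition~\ref{p:curve} is familiar
from the product theorem \cite{Fal}.

The paper is organized as follows. Section~\ref{s:cones} defines the cones and
gives a criterion for a curve to be seen by the tropical variety.
Section~\ref{s:curves} constructs the curves that we need, together with
equations of small degree that isolate them. Section~\ref{s:bounds} proves the
theorems on convergence and exactness, and Section~\ref{s:limit} finds the
limit of the original upper bound. The examples are in
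Section~\ref{s:examples}.

\section{Cones of divisors from a toric embedding}\label{s:cones}

We work over an algebraically closed field. Varieties and curves are reduced
and irreducible, $Y$ is a projective variety of dimension $d\ge2$, and line
bundles are written additively. A \emph{toric embedding} is a closed embedding
$i\colon Y\to X_\Delta$ into a normal toric variety such that $Y^0=Y\cap T$ is
nonempty. The last condition can always be arranged by passing to an orbit
closure.

The fan $\Delta$ lies in $N_\RR$. Its rays have primitive generators
$\mathbf v_j$ and divisors $D_j$. A cone $\sigma$ has orbit $O(\sigma)$ with
closure $V(\sigma)$, and we put $Y_\sigma=Y\cap O(\sigma)$. An $\RR$-Cartier
divisor $D=\sum a_jD_j$ corresponds to the piecewise linear function $\psi_D$
with $\psi_D(\mathbf v_j)=a_j$. If $\psi_D$ vanishes on $\sigma$, it induces a
function $\psi_D^\sigma$ on the fan of $V(\sigma)$, which represents
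$D|_{V(\sigma)}$.

We use the following facts about a $k$-dimensional subvariety $Z\subseteq T$
and its closure $\overline Z$ in a toric variety $X_\Sigma$. See
\cite[\S2]{Tev}, \cite[Chapters 3 and 6]{MS} and \cite[Lemma 3.2]{ST}.
\begin{itemize}
\item[(T1)] $\overline Z$ meets $O(\sigma)$ if and only if $\trop(Z)$ meets the
relative interior of $\sigma$. It is complete if and only if
$\trop(Z)\subseteq|\Sigma|$.
\item[(T2)] $\trop(Z)$ is balanced and of pure dimension $k$. If
$|\Sigma|=\trop(Z)$, then $\overline Z\cap O(\sigma)$ has pure dimension
$k-\dim\sigma$ for all $\sigma\in\Sigma$, and the tropical multiplicities
$w_\sigma$ define a functional $\w$ on cycle classes of codimension $k$ by
$\w(V(\sigma))=w_\sigma$.
\item[(T3)] Every fan with support $\trop(Z)$ has a unimodular refinement on
which $w_\sigma=\deg([\overline Z]\cdot V(\sigma))$ for all $k$-dimensional
cones $\sigma$.
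\end{itemize}

We recall the three cones in $\Pic(X_\Delta)_\RR$ from \cite[\S2]{GM}. They are
rational polyhedral in the cases we use. The cone $\cG_\Delta$ is spanned by
the globally generated classes. It consists of the classes that lie in
$\pos([D_j]:j\notin\sigma)$ for all $\sigma\in\Delta$. The cone
$\cL_\Delta\supseteq\cG_\Delta$ consists of the classes that have, for each
$\sigma$, a representative $D$ with $\psi_D|_\sigma=0$ and
$\psi_D^\sigma\ge0$. If $|\Delta|=\trop(Y^0)$, then $\cF_{\Delta,\w}$ is
defined by the inequalities $\w(D\cdot V(\tau))\ge0$ for $\tau\in\Delta(d-1)$.

By (T1), $\trop(Y_\sigma)$ lies in the support of the fan of $V(\sigma)$. We
can thus relax the definition of $\cL_\Delta$.

\begin{definition}
The cone $\cK_i\subseteq\Pic(X_\Delta)_\RR$ consists of the classes that have,
for each $\sigma$ with $Y_\sigma\ne\emptyset$, a representative $D$ with
$\psi_D|_\sigma=0$ and $\psi_D^\sigma\ge0$ on $\trop(Y_\sigma)$.
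\end{definition}

This is a finite intersection of projections of rational polyhedral cones, so
it is rational polyhedral. For a rational class the representatives may be
taken rational.

\begin{lemma}\label{l:K}
Let $D$ be an invariant Cartier divisor with $\psi_D|_\sigma=0$. The following
are equivalent:
\begin{enumerate}
\item $\psi_D^\sigma\ge0$ on $\trop(Y_\sigma)$;
\item $f^*D$ is effective for every morphism $f\colon B\to Y$ from a normal
variety whose generic point maps into $Y_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orders of the characters of $O(\sigma)$ along a prime divisor
$P\subset B$ define a vector $\mathbf v_P\in\trop(Y_\sigma)$. The coefficient
of $P$ in $f^*D$ is $\psi_D^\sigma(\mathbf v_P)$, so (1) implies (2).

Conversely, take a rational ray in $\trop(Y_\sigma)$. By (T1), the closure of
$Y_\sigma$ in the toric variety of this ray contains a boundary point.
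Normalizing a curve in this closure that passes through the point and meets
$Y_\sigma$, we get a smooth curve $B$ and a point $P$ such that $\mathbf v_P$
spans the ray. The rational map from $B$ to $Y$ is a morphism, so (2) gives
$\psi_D^\sigma\ge0$ on the ray. Rational rays are dense, and (1) follows.
\end{proof}

We call a line bundle $L$ on $Y$ \emph{universally effective} if for every
subvariety $V\subseteq Y$ some positive multiple of $L$ has a nonzero section
on the normalization of $V$. Such bundles are nef and are closed under sums.
Semiample bundles are universally effective. By Lemma~\ref{l:K}, so is $i^*D$
for every Cartier class $D\in\cK_i$.

We turn to the upper bound. Since $\trop(Y^0)\subseteq|\Delta|$, there is a fan
$\Theta$ as in (T3), with support $\trop(Y^0)$, each of whose cones lies in a
cone of $\Delta$. Let $\pi\colon X_\Theta\to X_\Delta$ be the induced morphism
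and let $\widetilde Y$ be the closure of $Y^0$ in $X_\Theta$. Then
$\widetilde Y$ is complete and maps birationally onto $Y$.

\begin{definition}
We set
\[
\cT_i=\{D\in\Pic(X_\Delta)_\RR:\w(\pi^*D\cdot V(\tau))\ge0
\text{ for all }\tau\in\Theta(d-1)\}.
\]
\end{definition}

If $D$ is represented so that $\psi_D|_\tau=0$, the inequality for $\tau$ reads
$\sum_{\sigma\supsetneq\tau}w_\sigma\psi_D(\mathbf v_{\sigma/\tau})\ge0$, where
$\mathbf v_{\sigma/\tau}$ generates the ray of $\sigma\in\Theta(d)$ not in
$\tau$. Thus $D\in\cT_i$ says that the corner locus \cite{AR} of $\psi_D$ on
$\trop(Y^0)$ has nonnegative weights.

For $\tau\in\Theta(d-1)$, the set $\widetilde Y\cap V(\tau)$ is locally cut out
by $d-1$ equations. By (T2), each of its components is therefore a curve
meeting $O(\tau)$. All of them have positive coefficients in the cycle
$[\widetilde Y]\cdot V(\tau)$. We call the effective, possibly zero, cycles
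\[
C_\tau=\pi_*\bigl([\widetilde Y]\cdot V(\tau)\bigr)
\]
on $Y$ the \emph{test cycles}.

\begin{lemma}\label{l:T}
The cone $\cT_i$ does not depend on $\Theta$, and it is defined by the
inequalities $i^*D\cdot C_\tau\ge0$. If $|\Delta|=\trop(Y^0)$, then
$\cT_i=\cF_{\Delta,\w}$, and $\w(A_1\cdots A_d)=i^*A_1\cdots i^*A_d$ for all
$A_1,\dots,A_d\in\Pic(X_\Delta)_\RR$.
\end{lemma}

\begin{proof}
By (T3), $\w(z)=\deg([\widetilde Y]\cdot z)$ for every class $z$ of codimension
$d$ on $X_\Theta$. The projection formula gives
$\w(\pi^*D\cdot V(\tau))=i^*D\cdot C_\tau$.

Let $\Sigma'$ refine a fan $\Sigma$ with support $\trop(Y^0)$, and let $p$ be
the induced proper morphism. The two functionals satisfy $\w'=\w\circ p_*$, so
$\w'(p^*D\cdot V(\tau'))=\w(D\cdot p_*V(\tau'))$ for $\tau'\in\Sigma'(d-1)$.
Here $p_*V(\tau')=V(\tau)$ if $\tau'$ lies in a cone $\tau\in\Sigma(d-1)$, and
$p_*V(\tau')=0$ otherwise. Refining the fan thus leaves the inequalities
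unchanged. This proves the independence of $\Theta$ and the equality with
$\cF_{\Delta,\w}$. The last formula follows by taking $p=\pi$ and
$z=\pi^*A_1\cdots\pi^*A_d$.
\end{proof}

The next lemma shows that $\trop(Y^0)$ sees every curve that is a stratum,
however badly $Y$ meets the boundary along it.

\begin{lemma}\label{l:capture}
Let $X_\Delta$ be smooth and let $C\subset Y$ be a curve with generic point in
$Y_\sigma$. If $Y_\sigma\setminus C$ is finite, then some test cycle is a
positive multiple of $C$.
\end{lemma}

\begin{proof}
We construct subvarieties $Y=W_0\supset W_1\supset\dots\supset W_{d-1}=C$ with
$\dim W_k=d-k$. Suppose that $W_{k-1}\supset C$ has dimension at least two. It
is not contained in $V(\sigma)$, since otherwise a dense open subset of it would
lie in $Y_\sigma$. So some $D_j$ with $j\in\sigma$ does not contain it. Let
$W_k$ be a component of $W_{k-1}\cap D_j$ containing $C$. Note that the generic
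points of $W_{k-1}$ and $W_k$ lie in different orbits.

As $\widetilde Y$ is complete, we can choose in turn subvarieties
$\widetilde Y=\widetilde W_0\supset\dots\supset\widetilde W_{d-1}$ with
$\pi(\widetilde W_k)=W_k$. Let $O(\tau_k)$ contain the generic point of
$\widetilde W_k$. Since $\pi$ maps orbits into orbits, we have
$\tau_0\subsetneq\dots\subsetneq\tau_{d-1}$. Put $\tau=\tau_{d-1}$. As
$\dim\widetilde W_{d-1}\geq1$, (T2) shows that $\dim\tau=d-1$ and that
$\widetilde W_{d-1}$ is a component of $\widetilde Y\cap V(\tau)$. Every
component of this set meets $O(\tau)$, and $\pi(O(\tau))\subseteq O(\sigma)$.
So every component maps onto $C$ or onto a point, and at least one maps onto
$C$.
\end{proof}

All our embeddings come from the following construction. Given very ample line
bundles $H_1,\dots,H_\rho$ and $\lambda\in\ZZ^\rho$, write
$L_\lambda=\sum\lambda_kH_k$.

\begin{lemma}\label{l:embed}
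Let $S$ be a finite family of nonzero sections $s\in H^0(Y,L_{\lambda(s)})$,
each of which has a zero. Let $S'$ consist of $S$ and a basis of each
$H^0(Y,H_k)$. There is a toric embedding $i\colon Y\to X_\Delta$ with the
following properties.
\begin{enumerate}
\item $X_\Delta$ is smooth and quasi-projective, $\Pic(X_\Delta)=\ZZ^\rho$, and
$i^*\lambda=L_\lambda$.
\item The invariant prime divisors $D_s$ are indexed by $S'$, with
$[D_s]=\lambda(s)$ and $i^*D_s=\divv(s)$. Every $V(\sigma)$ meets $Y$.
\item If the sections with $\lambda(s)=\lambda$ have no common zero, then
$\lambda\in\cG_\Delta$.
\end{enumerate}
Two points of $Y$ lie in the same $Y_\sigma$ exactly when the same members of
$S'$ vanish at them.
\end{lemma}

\begin{proof}
The bases embed $Y$ into a product $P$ of $\rho$ projective spaces. The
sections in $S$ lift this to a closed embedding into the total space $X$ of
$\bigoplus_{s\in S}\mathcal O_P(\lambda(s))$. This is a smooth quasi-projective
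toric variety with Picard group $\ZZ^\rho$, and $Y$ meets its torus. Let
$\Delta$ be the subfan of cones whose orbit closures meet $Y$. It contains all
rays, which gives (1), (2) and the last assertion. For (3), given
$\sigma\in\Delta$, pick $y\in Y\cap V(\sigma)$ and $s$ with
$\lambda(s)=\lambda$ and $s(y)\ne0$. Then $s\notin\sigma$ and $[D_s]=\lambda$.
\end{proof}

\section{Curves and equations of small degree}\label{s:curves}

To apply Lemma~\ref{l:capture} we need enough curves to detect the failure of
nefness, and we must turn them into strata using equations of small degree.

Call a line bundle $M$ on $Y$ \emph{good} if it is very ample and
$H^p(Y,nM)=0$ for all $p,n\ge1$. Positive multiples of a good bundle are good.
Given a good $M$ and a closed subscheme $Z$, let $h_Z(n)$ be the rank of
$H^0(Y,nM)\to H^0(Z,nM)$. A nondegenerate variety in projective space has degree
greater than its codimension. Hence a $k$-dimensional subvariety $W$ satisfies
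\begin{equation}\label{e:upper}
h_W(n)\le n^kM^k\cdot W+k .
\end{equation}

\begin{lemma}\label{l:interp}
Let $M$ be good and let $s_1,\dots,s_d\in H^0(Y,M)$. Let $Z$ be a closed
subscheme of their zero scheme, supported at isolated zeros. Then
$H^0(Y,nM)\to H^0(Z,nM)$ is surjective for $n\ge d+1$.
\end{lemma}

\begin{proof}
Let $K^\bullet$ be the Koszul complex of the sections, twisted by $nM$. For
$0\le j\le d$ the term $K^{-j}$ is a sum of copies of $(n-j)M$, and has no
higher cohomology. So $H^0(Y,nM)\to\mathbb H^0(Y,K^\bullet)$ is surjective.

Let $U$ be the complement of the non-isolated zeros and $U'$ the complement of
the isolated ones. These cover $Y$, and $K^\bullet$ is exact on $U\cap U'$. By
Mayer--Vietoris, $\mathbb H^0(Y,K^\bullet)\to\mathbb H^0(U,K^\bullet)$ is
surjective. On $U$ the cohomology sheaves of $K^\bullet$ have finite support.
Thus $\mathbb H^0(U,K^\bullet)=H^0(U,\mathcal H^0(K^\bullet))$, and this
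surjects onto $H^0(Z,nM)$.
\end{proof}

\begin{lemma}\label{l:hilb}
Let $M$ be good, and let $B$ be the zero scheme of a subspace of $H^0(Y,M)$.
Let $Z\subseteq B$ be a closed subscheme of pure dimension $k$ whose support is
a union of irreducible components of $B$. Then $h_Z(d+1)\ge M^k\cdot Z$. If
$k=1$, then $h_Z(n)\ge(n-d)\,M\cdot Z$ for all $n\ge d$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_{d-k}$ be general in the subspace. Their zero set $B'$ has
dimension at most $k$ away from $B$, so the components of $Z$ are components of
$B'$. Let $g_1,\dots,g_k$ be general sections of $M$. They cut $Z$ in a finite
scheme $Z'$ of length $M^k\cdot Z$ that avoids the other components of $B'$.
Lemma~\ref{l:interp} applies to $Z'$ and these $d$ sections, so
$h_{Z'}(n)=M^k\cdot Z$ for $n\ge d+1$. This gives the first claim.

If $k=1$, multiplication by $g_1$ is injective on $\mathcal O_Z$, and its image
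vanishes on $Z'$. Hence $h_Z(n)\ge h_Z(n-1)+h_{Z'}(n)$, and the second claim
follows by induction.
\end{proof}

\begin{proposition}\label{p:curve}
Let $H$ be very ample, $L$ good, and $a$ a positive integer such that $L-aH$ is
not nef. Then there is a curve $C$ with
\[
L\cdot C\le2(d+1)^da\,H\cdot C
\]
that is an irreducible component of the common zero set of some sections of
$(d+1)^{d-1}L$.
\end{proposition}

\begin{proof}
Put $n=d+1$ and choose a curve $\Gamma$ with $L\cdot\Gamma<aH\cdot\Gamma$. For
$0\le j\le d$, let $B_j$ be the common zero set of all sections of $n^jL$ that
vanish on $\Gamma$. Taking powers shows that $B_{j+1}\subseteq B_j$. Let $k_j$
be the largest dimension of a component of $B_j$ containing $\Gamma$. Since
$d\ge k_0\ge\dots\ge k_d\ge1$, there is $j\le d-1$ with $k_j=k_{j+1}=k$. Let
$V\supseteq\Gamma$ be a $k$-dimensional component of $B_{j+1}$. It is also a
component of $B_j$.

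Put $M=n^jL$ and $b=n^{j+1}a$. Let $W$ be the reduced union of the
intersections of $V$ with $b$ general members of $|H|$. A section of $nM$ that
vanishes on $W$ has at least $bH\cdot\Gamma>nM\cdot\Gamma$ distinct zeros on
$\Gamma$. So it vanishes on $\Gamma$, and therefore on $V\subseteq B_{j+1}$.
Thus $h_V(n)\le h_W(n)$. We apply Lemma~\ref{l:hilb} to $V$ and
\eqref{e:upper} to the components of $W$. Since $k-1\le n^{k-1}$, this gives
\[
M^k\cdot V\le h_V(n)\le h_W(n)\le2n^{k-1}b\,H\cdot M^{k-1}\cdot V .
\]
Dividing by $n^j$, we get
$L\cdot M^{k-1}\cdot V\le2n^da\,H\cdot M^{k-1}\cdot V$.

Now cut $V$ with $k-1$ general members of $|M|$. Some component $C$ of the
resulting effective cycle satisfies the required inequality. The other
components of $B_j$ meet $V$ in dimension at most $k-1$, so none contains $C$.
Hence $C$ is a component of the zero set of some sections of $M$. We finish by
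raising these sections to the power $n^{d-1-j}$.
\end{proof}

A curve that is a component of a locus cut out in degree $\delta$ need not
itself be cut out in degree $O(\delta)$. Fortunately, a stratum is defined by
the nonvanishing of forms as well as by their vanishing.

\begin{proposition}\label{p:isolate}
Let $r\ge2$ and $q=2r+2$. Let $C\subset\PP^r$ be a curve that is an irreducible
component of the zero set of some forms of degree $\delta$. There is a set $S$
of at most $r+(q\delta)^{r-1}$ forms, of positive degrees at most $q^2\delta$,
such that only finitely many points $x\notin C$ satisfy
\[
\{f\in S:f(x)=0\}=\{f\in S:f|_C=0\}.
\]
\end{proposition}

\begin{proof}
We use Lemma~\ref{l:hilb} on $\PP^r$ with $M=\mathcal O(e)$. Let $Z$ be as in
that lemma with $k=1$, and let $C'\subset Z$ be a curve with
$\deg Z\ge2\deg C'$. Then
\[
h_Z(q)\ge(r+2)\,M\cdot Z\ge(q+2)\,M\cdot C'>h_{C'}(q)
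\]
by \eqref{e:upper}. Hence
\begin{equation}\label{e:sep}
\text{some form of degree $qe$ vanishes on $C'$ but not on $Z$.}
\end{equation}

Consider the scheme defined by all forms of degree $q\delta$ that vanish on
$C$, and let $Z$ be its primary component along $C$. It lies in the zero scheme
of the given forms of degree $\delta$. If its multiplicity along $C$ were at
least two, then \eqref{e:sep} with $e=\delta$ would contradict the definition
of $Z$. So the forms of degree $q\delta$ generate the ideal of $C$ at a general
point. We can therefore choose such forms $f_1,\dots,f_{r-1}$ vanishing on $C$,
and a maximal minor $J$ of their Jacobian matrix that does not vanish on $C$.

The locus $\{f_1=\dots=f_{r-1}=0,\ J\ne0\}$ is smooth of dimension one. Its
closure is a union of curves $C,C_1,\dots,C_l$. These are components of the zero
set of the $f_j$, so $l<(q\delta)^{r-1}$ by B\'ezout's inequality. Apply
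\eqref{e:sep} with $e=q\delta$ and $Z=C\cup C_u$, taking for $C'$ the curve of
smaller degree. We get a form $g_u$ of degree $q^2\delta$ that vanishes on
exactly one of $C$ and $C_u$.

Let $S$ consist of the $f_j$, the $g_u$ and $J$. A point $x\notin C$ as in the
statement lies on some $C_u$. If $g_u$ vanished on $C_u$, it would vanish at $x$
and not on $C$, which is excluded. So $g_u$ vanishes on $C$, and $x$ is one of
the finitely many zeros of $g_u$ on $C_u$.
\end{proof}

\section{Bounds for nef cones}\label{s:bounds}

Given a toric embedding, we write $\cG(Y)$, $\cL(Y)$, $\cK(Y)$, $\cT(Y)$ and
$\cF(Y)$ for the images in $N^1(Y)_\RR$ of the cones of Section~\ref{s:cones}.
Fix an ample divisor $A$ on $Y$ and a norm on $N^1(Y)_\RR$. The \emph{degree} of
an embedding into a smooth toric variety is $\max_jA^{d-1}\cdot i^*D_j$. For
cones $P\subseteq Q$ we put
\[
\gap(P,Q)=\sup\{\dist(\alpha,P):\alpha\in Q,\ \|\alpha\|\le1\}.
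\]

\begin{theorem}\label{t:main}
Let $Y$ be a projective variety of dimension $d\ge2$ over an algebraically
closed field.
\begin{enumerate}
\item For every toric embedding $i\colon Y\to X_\Delta$ we have
\[
\cG_\Delta\subseteq\cL_\Delta\subseteq\cK_i\subseteq(i^*)^{-1}\Nef(Y)
\subseteq\cT_i .
\]
If $|\Delta|=\trop(Y^0)$, then $\cT_i=\cF_{\Delta,\w}$.
\item There is a constant $c$ such that for every large $m$ there is a toric
embedding of degree at most $m$ with
\[
\gap\bigl(\cG(Y),\cT(Y)\bigr)\le c/m .
\]
Here $X_\Delta$ is smooth and quasi-projective, $\Delta$ has at most $m^c$
rays, and $i^*\colon\Pic(X_\Delta)_\RR\to N^1(Y)_\RR$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) contains \cite[Theorem 3.2]{GM}. The rate in part (2) cannot be
improved, even if $\cG$ is replaced by $\cK$; see
Proposition~\ref{p:optimal}. The constant $c$ depends on $Y$ through Fujita's
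vanishing theorem, and we do not estimate it.
\end{remark}

\begin{proof}
The first inclusion in (1) was recalled above, and the second holds by
definition. The third holds because $\cK_i$ is spanned by classes with
universally effective pullback. The rest of (1) is Lemma~\ref{l:T}.

For (2), choose very ample $H_1,\dots,H_\rho$ whose classes form a basis of
$N^1(Y)_\RR$. Let $\Lambda\subseteq\Pic(Y)$ be the lattice they generate, and
put $H=\sum H_k$. As all norms are equivalent, we may use the maximum norm in
this basis. Then $\|\alpha\|H\pm\alpha$ is nef for all $\alpha$.

Fujita's theorem \cite{Fuj}, which holds in all characteristics, gives $a_1\ge0$
such that $H^p(Y,a_1H+P)=0$ for all $p\geq1$ and all nef line bundles $P$. Put
$a_0=a_1+d+1$. If $L-a_0H$ is nef, then $L-H$ is $0$-regular with respect to
$H$, hence globally generated, and so $L$ is good. Put $a=a_0+2$ and
$\kappa=2(d+1)^da$.

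\emph{The embedding.} For a large integer $t$, let $\Lambda_t$ be the set of
good $L\in\Lambda$ with $\|L\|\le2t+a$. For each $L\in\Lambda_t$, put into $S$ a
set of $d+1$ nonzero sections of $L$ without common zero.

If $L\in\Lambda_t$ and $L-aH$ is not nef, let $C_L$ be a curve given by
Proposition~\ref{p:curve}. Embed $Y\subseteq\PP^r$ by $H$ and put
$\delta=(d+1)^{d-1}(2t+a)+a_0$. The bundle $\delta H-(d+1)^{d-1}L$ is globally
generated. Multiplying by its sections, we see that $C_L$ is a component of the
zero set of some sections of $\delta H$. For large $t$, these sections are
restrictions of forms, and $Y$ is cut out by forms of degree $\delta$. So
Proposition~\ref{p:isolate} applies to $C_L$. Add to $S$ the restrictions of
the resulting forms, omitting those that vanish identically on $Y$.

Let $i$ be the embedding of Lemma~\ref{l:embed}. The map $i^*$ is an
isomorphism, and $\Delta$ has $O(t^{\rho+r-1})$ rays. Every class $i^*D_s$ has
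norm $O(t)$, so the degree of $i$ is $O(t)$. Moreover
$\Lambda_t\subset\cG(Y)$. By Lemma~\ref{l:capture}, a positive multiple of each
$C_L$ is a test cycle.

\emph{The upper bound.} Let $\alpha\in\cT(Y)$ with $\|\alpha\|\le1$. Let
$\epsilon\ge0$ be minimal such that $\beta=\alpha+\epsilon H$ is nef. Then
$\epsilon\le1$ and $\|\beta\|\le2$. We claim that $\epsilon\le\kappa/t$, and we
may assume $\epsilon>0$. Rounding coordinates up gives
\[
L=t\beta+a_0H+R\in\Lambda,
\]
where $R$ has coordinates in $[0,1)$. Then $L\in\Lambda_t$. The class
$t\beta-H=(L-aH)+(H-R)$ is not nef, by the minimality of $\epsilon$. So $L-aH$
is not nef, and $C_L$ is defined. Since $\alpha\cdot C_L\ge0$, we obtain
\[
t\epsilon\,H\cdot C_L\le t\beta\cdot C_L\le L\cdot C_L\le\kappa\,H\cdot C_L ,
\]
which proves the claim.

\emph{The lower bound.} The class $t\beta+(a_0+1)H$ is a convex combination of
points of $\Lambda$ at distance at most one from it. Each such point $L$ has
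$L-a_0H$ nef and $\|L\|\le2t+a$, so it lies in $\Lambda_t$. Hence
$\beta+\frac{a_0+1}{t}H\in\cG(Y)$, and
$\dist(\alpha,\cG(Y))\le(\kappa+a)/t$.

Taking $t=\lfloor m/c'\rfloor$ for a large constant $c'$ completes the proof.
\end{proof}

We now determine when one embedding suffices.

\begin{theorem}\label{t:exact}
Let $Y$ be as in Theorem~\ref{t:main}.
\begin{enumerate}
\item Some toric embedding has $\cT(Y)=\Nef(Y)$ if and only if the closed cone
of curves of $Y$ is spanned by finitely many curves.
\item Some toric embedding has $\cK(Y)=\Nef(Y)$ if and only if $\Nef(Y)$ is
spanned by finitely many universally effective line bundles.
\item Some toric embedding has $\cG(Y)=\Nef(Y)$ if and only if $\Nef(Y)$ is
spanned by finitely many semiample line bundles.
\end{enumerate}
In each case $X_\Delta$ can be taken smooth and quasi-projective. In (2) and
(3) the embedding can be chosen so that also $\cT(Y)=\Nef(Y)$.
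\end{theorem}

\begin{proof}
If $\cT(Y)=\Nef(Y)$, then $i^*$ is surjective. By Lemma~\ref{l:T} and duality,
the components of the test cycles span the closed cone of curves. The cone
$\cK_i$ is spanned by finitely many classes with universally effective
pullback, and $\cG_\Delta$ by finitely many globally generated classes. So the
three conditions are necessary.

The condition in (3) implies that in (2). We check that this implies the one in
(1). The relative interior of a facet of $\Nef(Y)$ contains a universally
effective $L$, which is not ample. By the Nakai--Moishezon criterion there is a
subvariety $V$ of dimension $k\ge1$ with $L^k\cdot V=0$. Take $k$ minimal, and
suppose $k\ge2$. The divisor $Z$ of a nonzero section of a multiple of $L$ on
the normalization of $V$ has $L^{k-1}\cdot Z=0$, so $Z=0$ by minimality. Then
$L$ has degree zero on every curve in $V$, again contradicting minimality. Thus
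$V$ is a curve, and it spans the ray dual to the facet.

For sufficiency we use Lemma~\ref{l:embed}. Choose very ample
$H_1,\dots,H_\rho$ that span $N^1(Y)_\RR$, and put $H=\sum H_k$. In cases (2)
and (3), choose them so that each given generator has the form $L_\lambda$. We
discard numerically trivial generators. For each of the finitely many spanning
curves, put into $S$ sections of a multiple of $H$ that cut it out. By
Lemma~\ref{l:capture} we get $\cT(Y)=\Nef(Y)$, whatever else is added to $S$.
This proves (1). For (3), add sections without common zero of a multiple of
each generator.

For (2), let $L=L_\lambda$ be a generator and $V\subseteq Y$ a subvariety. Let
$s$ be a nonzero section of $nL$ on the normalization of $V$. Choose a section
$g$ of some $eH$, $e>0$, such that $U=V\cap\{g\ne0\}$ is nonempty and normal and
$s$ has no zero on $U$. After replacing $g$ by a power, we have $s=f/g$ on $U$
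for some $f\in H^0(Y,nL+eH)$. By Noetherian induction, finitely many such sets
$U$ cover $Y$. For each of them, add to $S$ the sections $f$ and $g$, and
sections of a multiple of $H$ that cut out $V$.

Each nonempty $Y_\sigma$ now lies in one of the sets $U$. The divisor
$D=D_f-D_g$ has class $n\lambda$ and satisfies $\psi_D|_\sigma=0$. A morphism
from a normal variety to $Y$ whose generic point maps into $Y_\sigma$ lifts to
the normalization of $V$. The pullback of $D$ is then the zero divisor of the
pullback of $s$, so it is effective. By Lemma~\ref{l:K}, $\lambda\in\cK_i$.
Doing this for all generators proves (2).
\end{proof}

The nef cone of a Mori dream space is spanned by finitely many semiample line
bundles \cite{HK}, so we obtain the following.

\begin{corollary}
Every Mori dream space of dimension at least two has an embedding into a smooth
toric variety with $\cG(Y)=\cL(Y)=\cK(Y)=\Nef(Y)=\cT(Y)$.
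\end{corollary}

\section{Fans supported on the tropical variety}\label{s:limit}

Call a toric embedding \emph{admissible} if $|\Delta|=\trop(Y^0)$ and $i^*$ is
surjective. These are the embeddings for which \cite{GM} gives an upper bound.
In this section we find out how much they can detect.

We say that a family of effective divisors \emph{meets properly} if any $k$ of
them have intersection of codimension at least $k$. In particular, any $d+1$ of
them have empty intersection. Let $\cI(Y)$ be the cone of classes $\alpha$ with
$\alpha\cdot E_1\cdots E_{d-1}\ge0$ for all effective divisors
$E_1,\dots,E_{d-1}$ that meet properly.

\begin{theorem}\label{t:limit}
Let $Y$ be normal and $\mathbb Q$-factorial.
\begin{enumerate}
\item For every admissible embedding, $\Delta$ is simplicial and the divisors
$E_j=i^*D_j$ meet properly. The cone $\cF(Y)$ is defined by the inequalities
$\alpha\cdot\prod_{j\in\tau}E_j\ge0$ for $\tau\in\Delta(d-1)$.
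\item The intersection of the cones $\cF(Y)$ over all admissible embeddings is
$\cI(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (T1) and (T2), the multiplication map $T\times Y\to X_\Delta$ is surjective,
with fibers of pure dimension $d$. Its source is irreducible and its target is
normal, so it is open by Chevalley's criterion \cite[14.4.4]{EGA}. Hence
$Y\cap V(\sigma)$ is the closure of $Y_\sigma$, and is nonempty of pure
codimension $\dim\sigma$. In particular, each $Y\cap D_j$ is the support of an
effective Cartier divisor on $Y$.

For a set $J$ of rays of a cone of $\Delta$, let $\sigma_J$ be the smallest face
containing them. Then $V(\sigma_J)=\bigcap_{j\in J}D_j$. Intersecting with $Y$
gives $\dim\sigma_J\le|J|$. Suppose that some cone is not simplicial, and take
a linear relation of minimal support among its ray generators. Let $J^+$ and
$J^-$ index the positive and the negative coefficients. Both have at least two
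elements, because the cone is pointed and its rays are extremal. The face
$\sigma_{J^+}$ contains $J^-$, so its dimension is at least
$|J^+|+|J^-|-1>|J^+|$. This is a contradiction.

So $\Delta$ is simplicial, the $D_j$ are $\mathbb Q$-Cartier, and the $E_j$
meet properly. The class of $V(\tau)$ is a positive multiple of
$\prod_{j\in\tau}D_j$, so Lemma~\ref{l:T} gives the inequalities in (1). In
particular $\cI(Y)\subseteq\cF(Y)$.

Conversely, let $E_1,\dots,E_{d-1}$ meet properly. We may assume that they are
Cartier and have a common point. Choose very ample $H_k$ that span
$N^1(Y)_\RR$ and generate a subgroup of $\Pic(Y)$ containing the $E_j$. Apply
Lemma~\ref{l:embed} to the defining sections of the $E_j$ and to general bases
of the spaces $H^0(Y,H_k)$. The divisors $i^*D_s$ then meet properly, so each
$Y\cap V(\sigma)$ is nonempty of pure codimension $\dim\sigma$. If $\sigma$ is
maximal, this set is complete and lies in the affine variety $O(\sigma)$, so
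$\dim\sigma=d$. By (T1), $\trop(Y^0)$ lies in $|\Delta|$ and meets the relative
interior of $\sigma$. Being balanced of pure dimension $d$, it contains
$\sigma$. So the embedding is admissible. By (1), the inequality
$\alpha\cdot E_1\cdots E_{d-1}\ge0$ holds on its cone $\cF(Y)$.
\end{proof}

\section{Examples}\label{s:examples}

The first example shows that the rate in Theorem~\ref{t:main} is optimal. The
next two show that $\cT$ cannot be replaced by $\cF$ in
Theorems~\ref{t:main} and \ref{t:exact}. The last shows that $\cK$ cannot be
replaced by $\cL$ in Theorem~\ref{t:exact}.

\subsection{Products of elliptic curves}

\begin{proposition}\label{p:optimal}
Let $E$ be an elliptic curve and $Y=E\times E\times\PP^{d-2}$. There is
$\eta>0$ such that every embedding of degree at most $m$ into a smooth toric
variety has $\gap(\cK(Y),\Nef(Y))\ge\eta/m$. If $d=2$ and $i^*$ is surjective,
then also $\gap(\Nef(Y),\cT(Y))\ge\eta/m$.
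\end{proposition}

\begin{proof}
Fix $p\in\PP^{d-2}$. For $x,y\in\ZZ$, pull back a class $\alpha$ to $E$ by
$z\mapsto(xz,yz,p)$. By the theorem of the cube, the degree of the pullback is
a quadratic form $u(\alpha)x^2+v(\alpha)xy+w(\alpha)y^2$. Its coefficients are
linear in $\alpha$ and are integers on line bundles. The form is positive
semidefinite if $\alpha$ is nef. Since $A^{d-1}$ is interior to the cone of
curves, there is $c_0>0$ with $u(\alpha)\le c_0A^{d-1}\cdot\alpha$ for nef
$\alpha$.

Put $n=\lceil2\sqrt{c_0m}\,\rceil$ and $\phi=w-v/n$. An effective divisor on $Y$
is nef, as $Y$ is homogeneous. If it has degree at most $m$, its coefficients
satisfy $v^2\le4uw\le n^2w\le n^2w^2$, so $\phi$ is nonnegative on it. By
Lemma~\ref{l:K} with $\sigma=\{0\}$, the cone $\cK(Y)$ lies in the cone spanned
by the components of the $i^*D_j$. Thus $\phi\ge0$ on $\cK(Y)$.

Let $g\colon Y\to E$ be $nz_1+z_2$, and let $\beta=n^{-2}g^*[0]$. This nef class
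has quadratic form $(x+y/n)^2$, so $\phi(\beta)=-1/n^2$. Both $\beta$ and $\phi$
are polynomials in $1/n$, so their norms are bounded independently of $m$. The
first claim follows.

If $d=2$, then $\phi$ is intersection with a class $\gamma$ of bounded norm.
Each component of a test cycle is a component of some $i^*D_j$, so
$\gamma\in\cT(Y)$. As $\gamma\cdot\beta=-1/n^2$ and $\beta$ is nonnegative on
$\Nef(Y)$, the second claim follows.
\end{proof}

\subsection{Cubic surfaces}

Let $Y$ be a smooth cubic surface with three lines $\ell_1,\ell_2,\ell_3$
through one point. We claim that for every admissible embedding, $\cF(Y)$
contains one of the three classes $\ell_k$. These are not nef, so no sequence
of cones $\cF(Y)$ converges to $\Nef(Y)$.

Suppose the claim fails. By Theorem~\ref{t:limit}, for each $k$ there is a
boundary divisor $E_{j_k}$ with $\ell_k\cdot E_{j_k}<0$. It must contain
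$\ell_k$. The sum of any two of the three lines is nef, so the indices
$j_1,j_2,j_3$ are distinct. Three boundary divisors thus have a common point,
contrary to Theorem~\ref{t:limit}.

In contrast, the $27$ lines span the cone of curves, so
Theorem~\ref{t:exact} gives an embedding with $\cT(Y)=\Nef(Y)$.

\subsection{A weak Fano threefold}

On a smooth surface we always have $\cI(Y)=\Nef(Y)$. This fails in higher
dimension. Let $Y\subset\PP^2\times\PP^3$ be defined by
\[
\sum_{j=0}^3y_j\ell_j(x)=\sum_{j=0}^3y_jq_j(x)=0,
\]
where the $\ell_j$ are general linear forms and the $q_j$ are general quadratic
forms. A $2\times4$ matrix drops rank in codimension three, so $Y$ is a
$\PP^1$-bundle over $\PP^2$. Its Picard group has as a basis the pullbacks $P$
and $Q$ of the hyperplane classes of $\PP^2$ and $\PP^3$. We have $-K_Y=2Q$ and
\[
P^3=0,\qquad P^2Q=1,\qquad PQ^2=3,\qquad Q^3=2 .
\]

The projection $p\colon Y\to\PP^3$ contracts a curve but no divisor. Indeed,
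the equations embed $\PP^3$ as a general linear subspace of the $\PP^8$ of pairs
$(\ell,q)$, and the pairs vanishing on a common curve form a closed set of
dimension five.

Let $E\equiv aQ+bP$ be a prime divisor. Then $a=P^2\cdot E\ge0$. The divisor
$p_*E$ has degree $2a+3b$, and $p^*p_*E-E\equiv(a+3b)Q-bP$ is effective. Hence
also $a+3b\ge0$. So all effective divisors lie in $\pos(P,P')$, where
$P'=3Q-P$. The class $\alpha=21Q-P$ satisfies
\[
\alpha\cdot P^2=21,\qquad\alpha\cdot P\cdot P'=165,\qquad
\alpha\cdot(P')^2=0 .
\]
Thus $\alpha\in\cI(Y)$, and $\alpha$ lies in $\cF(Y)$ for every admissible
embedding. But $\alpha$ is negative on the curves contracted by $p$.

For $d>3$, the effective divisors on $Y\times\PP^{d-3}$ lie in the cone spanned
by $P$, $P'$ and the hyperplane class. The pullback of $\alpha$ is therefore
again a class in $\cI$ that is not nef. The nef cones of all these varieties
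are spanned by pullbacks of hyperplane classes, so Theorem~\ref{t:exact} gives
embeddings with $\cG=\cT$.

\subsection{Serre's ruled surface}

Over $\mathbb C$, let $Y$ be the ruled surface over an elliptic curve given by
the nonsplit extension of $\mathcal O$ by $\mathcal O$. It has a section $C_0$
with trivial normal bundle, and $\Nef(Y)$ is spanned by $C_0$ and a fiber. Both
are universally effective, so some embedding has $\cK(Y)=\Nef(Y)=\cT(Y)$.

However, $C_0\notin\cL(Y)$ for every toric embedding. Otherwise, let
$O(\sigma)$ contain the generic point of $C_0$. There is then an invariant
Cartier divisor $D$ with $i^*D\equiv nC_0$ for some $n>0$, such that
$\psi_D|_\sigma=0$ and $\psi_D^\sigma\ge0$. This divisor is effective near
$V(\sigma)$, and its support does not contain $C_0$. Since $D\cdot C_0=0$, its
support is disjoint from $C_0$. But $Y\setminus C_0$ is Stein
\cite[Chapter VI, \S3]{Har}, so it contains no complete curve. Hence $i^*D=0$,
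a contradiction.

\medskip

We close with a question about $\MOn$. Its standard embedding does not give an
exact upper bound for large $n$ \cite{Ale}. By Theorem~\ref{t:limit}, the
following asks whether all admissible embeddings together do.

\begin{question}
Is $\cI(\MOn)=\Nef(\MOn)$ for all $n$?
\end{question}

\end{document}
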